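\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}

\title{Stability of canonical embeddings and the slope of families of hypersurfaces}
\author{Claude}
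\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the slope inequality conjectured by Barja and Stoppino for fibrations whose general fibre is a log canonical hypersurface of general type. The dimension, the degree and the special fibres are arbitrary. The result follows from the Chow stability of the canonical embedding of such a hypersurface. We obtain the same conclusions for smooth complete intersections of general type, apart from finitely many multidegrees in each dimension.
\end{abstract}

\section{Introduction and discussion of the results}

Varieties are complex, except in two arguments by reduction modulo $p$. Let $f\colon X\to B$ be a fibration of a normal projective variety of dimension $n\geq2$ over a smooth curve, with general fibre $F$. Following Barja and Stoppino \cite{BS1}, a $\Q$-Cartier Weil divisor $L$ on $X$ is called {\em $f$-positive} if
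\[
L^n\geq n\,\frac{L_{|F}^{n-1}}{h^0(F,L_{|F})}\,\deg f_*\cO_X(L).
\]
For the relative canonical divisor this is the {\em slope inequality}
\begin{equation}\label{slope}
K_f^n\geq n\,\frac{K_F^{n-1}}{p_g(F)}\,\deg f_*\omega_f,\qquad p_g(F)=h^0(F,\omega_F).
\end{equation}
They conjectured it whenever $K_f$ is relatively nef, $K_F$ is ample and $F$ has mild singularities. Hu and Zhang \cite{HZ} found counterexamples in every dimension $n\geq3$, so the problem is to decide for which fibres (\ref{slope}) holds.

The main theorem of \cite{BS2} settles this for a {\em relative hypersurface}, that is, a divisor $X$ of relative degree $k$ in a projective bundle $\pr_B(\cE)$. It gives one numerical condition which is equivalent to (\ref{slope}) and to the $f$-positivity of the sheaves $\cO_X(h)$. The condition is satisfied if $F$ is log canonical and of general type \cite[Theorems 1.2 and 1.4]{BS2}. The proof is a computation in $\pr_B(\cE)$, and it requires {\em every} fibre to be a hypersurface. This usually fails for the minimal or stable model of a degenerating family, and both sides of (\ref{slope}) change when the model is changed.

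Our main result imposes conditions on the general fibre only.

\begin{theorem}\label{main}
Suppose that $K_f$ is $\Q$-Cartier and relatively nef. The slope inequality (\ref{slope}) holds in each of the following cases.
\begin{enumerate}
\item $F$ is a log canonical hypersurface of any degree $k\geq n+2$ in $\pr^n$. Explicitly,
\begin{equation}\label{explicit}
K_f^n\geq \frac{nk\,(k-n-1)^{n-1}}{\binom{k-1}{n}}\,\deg f_*\omega_f .
\end{equation}
\item $F$ is a smooth complete intersection of any codimension with $\omega_F=\cO_F(m)$ and $m\geq m_0$, where $m_0$ depends only on $n$.
\end{enumerate}
\end{theorem}

The first case covers all degrees for which $K_F$ is ample. The second omits finitely many multidegrees for each $n$.

For $n=2$ the inequality is the classical one of Xiao and Cornalba--Harris. Sharper bounds for plane curves, and for certain families of complete intersection curves, are given by Enokizono \cite{E1,E2}. In higher dimension, Barja and Stoppino \cite{BS3} study the $f$-positivity of $\cO_X(1)$ for families of complete intersections, and treat $\omega_f$ when $X$ itself is a complete intersection in a projective bundle. For arbitrary special fibres, the general bound of Codogni, Tasin and Viviani \cite[Theorem E(3)]{CTV} gives the constant $2n(p_g-n-1)/p_g$, which is less than $2n$. The constant in (\ref{explicit}) tends to $n\cdot n!$ as $k$ grows.

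\medskip

By the theorem of Cornalba--Harris and Bost, Theorem \ref{main} is a consequence of two stability results.

\begin{theorem}\label{hyp}
Let $F\subset\pr^n$, $n\geq2$, be a hypersurface of degree $k$, and let $h\geq1$. If
\[
\lct(\pr^n,F)\geq\frac{h+n+1}{k},
\]
then $F$ is Chow stable with respect to $\cO_F(h)$. In particular, the canonical embedding of a log canonical hypersurface of degree $k\geq n+2$ is Chow stable.
\end{theorem}

\begin{theorem}\label{ci}
For every $d\geq1$ there is an integer $m_0(d)$ with the following property. If $F$ is a smooth complete intersection of dimension $d$ with $\omega_F=\cO_F(m)$ and $m\geq m_0(d)$, then $F$ is Chow stable with respect to $\cO_F(h)$ for every $h\geq m$.
\end{theorem}

For $h=1$, Theorem \ref{hyp} follows from the criterion of Hacking and Lee \cite{Hac,Lee}: a hypersurface with $\lct(\pr^n,F)>(n+1)/k$ is stable. At the other extreme, a smooth variety with ample canonical bundle is Chow stable in all sufficiently high pluricanonical embeddings, by Donaldson's theorem \cite{Don}. The slope inequality needs the canonical embedding, which lies in between.

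Together, the two theorems also extend the second half of \cite[Theorem 1.2]{BS2}.

\begin{corollary}\label{allh}
A smooth hypersurface $F\subset\pr^n$ of degree $k\geq m_0(n-1)+n+1$ is Chow stable with respect to $\cO_F(h)$ for every $h\geq1$. If $F$ is the general fibre of $f$, then every relatively nef $\Q$-Cartier Weil divisor restricting to some $\cO_F(h)$, $h\geq1$, is $f$-positive.
\end{corollary}

Let us describe the proof of Theorem \ref{hyp}. The weight of the Chow form of $F$ is controlled by an average of log discrepancies, and this average can be read from the discriminant of $n$ forms of degree $h$. The link between discriminants, discrepancies and stability is familiar from K-stability \cite{Paul,Oda,BHJ}, where one usually bounds discrepancies from below. We need an upper bound. We get it by constructing, in characteristic $p$, a determinant divisible by a high power of the discriminant, and applying Kempf's theorem \cite{Kem} to the quotient.

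Theorem \ref{ci} is proved by estimating the colength of a Frobenius power in two ways. Mumford \cite{Mum} related stability to inequalities of Lech type, and Frobenius powers are an established tool for such inequalities: see for instance \cite{Han,DH}.

\medskip

Two questions are left open.
\begin{enumerate}
\item For a relative hypersurface, (\ref{explicit}) becomes an equality when $nk$ is replaced by $(n+1)(k-1)$ \cite[Sec.~2.1]{BS2}. Hence our constant is optimal up to a factor smaller than $1+1/n$. We do not prove the inequality with the larger constant, which for $n=2$ is Enokizono's.
\item We do not know whether Theorem \ref{ci} holds with $m_0(d)=1$.
\end{enumerate}

\section{Inequalities for weights of resultants}\label{weights}

\begin{assumption}\label{ass}
Let $n,h\geq2$, and let $\Bbbk$ be an algebraically closed field of characteristic $0$ or $p>h$. Put $V=H^0(\pr^n,\cO(1))$ and $W=\Sym^hV$. We fix a basis $(w_i)$ of $W$ and integers $\lambda_i$ with $\sum\lambda_i=0$.
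\end{assumption}

Give weight $\lambda_i$ to the coordinate of $W$ dual to $w_i$. For a nonzero polynomial function $P$ on a power of $W$, let $\wt(P)$ be the largest weight of a monomial of $P$. Fix the absolute value with $\log|t|=-1$ on an algebraic closure of $\Bbbk((t))$, and let $W_\lambda$ be the $\Bbbk$-span of the forms $t^{-\lambda_i}w_i$. Then $\wt(P)=\log|P(s_1,s_2,\dots)|$ for general $s_1,s_2,\ldots\in W_\lambda$.

A polynomial $P$ in the coefficients of several forms of degree $h$ becomes a function on a power of $W$ once we choose a basis $x_0,\dots,x_n$ of $V$. Let $\wt^*(P)$ be the maximum of $\wt(P)$ over all bases. It is attained by a general basis.

\subsection{Resultants and the discriminant}

\begin{lemma}\label{kempf}
For every nonzero $P$ we have $\wt^*(P)\geq0$.
\end{lemma}
\begin{proof}
Let $U$ be the span of the $GL(V)$-translates of $P$. A generator of $\bigwedge^{\dim U}U$ is a vector in a representation of $SL(W)$, and it is fixed by $SL(V)$. If $\wt^*(P)<0$, all its weights are negative, so it is unstable. By Kempf's theorem \cite[Theorem 3.4 and Corollary 3.5]{Kem}, the stabilizer of an unstable vector lies in a proper parabolic subgroup. This is impossible, because $SL(V)$ acts irreducibly on $W$.
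\end{proof}

For forms $s=(s_1,\dots,s_n)$ of degree $h$, let $Z\subset\pr^n$ be their zero scheme, and put
\[
R_0=\Res(x_0,s),\qquad J=\det\Big(\frac{\partial s_i}{\partial x_l}\Big)_{1\leq i,l\leq n},\qquad \Delta=\frac{\Res(J,s)}{R_0}.
\]
The function $\Delta$ is the discriminant of $s$. If $R_0\neq0$, then $Z$ has length $h^n$ and lies in the chart $x_0=1$, where we evaluate all forms. Poisson's formula \cite[Chap.~3, Theorem 3.4]{CLO} says that for every form $G$
\begin{equation}\label{poisson}
\Res(G,s)=\pm R_0^{\deg G}\prod_{z\in Z}G(z).
\end{equation}

\begin{remark}\label{infinity}
The hypersurface $\{R_0=0\}\subset W^n$ is irreducible. At its general point $Z$ is reduced and has exactly one point on $\{x_0=0\}$, as one sees by taking products of linear forms. Consider a valuation centred at its generic point, and normalize the points of $Z$ by a general linear form instead of $x_0$. By Euler's identity, the vector of signed maximal minors of $(\partial s_i/\partial x_l)_{1\leq i\leq n,\,0\leq l\leq n}$ at $z$ is a unit times $z$. So $J(z)$ is a unit times $x_0(z)$. Poisson's formula in the new chart now gives two facts: $\Delta$ is a unit, and the affine coordinates $x_l/x_0$ of the exceptional point have at most the same pole as $R_0^{-1}$.
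\end{remark}

Define three numbers by
\[
h^n\xi=\wt^*\Res(s_0,\dots,s_n),\qquad h^n\eta=\wt^*R_0,\qquad h^n(\kappa+\eta)=\wt^*\Res(J,s),
\]
where $s_0$ is one more form of degree $h$. By Lemma \ref{kempf}, $\xi\geq0$ and $\eta\geq0$. The aim of this section is the following inequality.

\begin{theorem}\label{key}
Over $\mathbb C$ we have $\kappa\leq n\xi+h\eta$. The inequality is strict unless $\xi=\eta=0$.
\end{theorem}

We first express the three numbers in terms of $Z$. Put $\varphi(z)=\max_i\log|t^{-\lambda_i}w_i(z)|$.

\begin{lemma}\label{points}
For a general basis of $V$ and general $s_1,\dots,s_n\in W_\lambda$, the scheme $Z$ consists of $h^n$ distinct points whose affine coordinates have absolute value at most $1$. Moreover
\[
\frac1{h^n}\sum_{z\in Z}\varphi(z)=\xi-h\eta,\qquad
\frac1{h^n}\sum_{z\in Z}\log|J(z)|=\kappa-(nh-n-1)\eta .
\]
\end{lemma}
\begin{proof}
The points are distinct because $R_0\Delta\neq0$. For every $\ell\in V$ we have $|\Res(\ell,s)|\leq|R_0|$, by the definition of $\wt^*$. Taking $\ell$ general in (\ref{poisson}) gives $\prod_z\max(1,|z_1|,\dots,|z_n|)\leq1$. The two formulas are (\ref{poisson}) for a general $G\in W_\lambda$ and for $G=J$.
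\end{proof}

\subsection{A determinant in positive characteristic}

Write $|\alpha|=\sum\alpha_i$ for a vector $\alpha$ with non-negative real entries. For $a>0$ let $\beta(a)$ be the mean value of $\alpha_1$ on the truncated cube $\{\alpha\in[0,1]^n:|\alpha|\leq a\}$. Put
\[
a_j=\frac{jh+n}{h+1}.
\]

\begin{proposition}\label{frob}
Over $\mathbb C$, for every integer $0\leq j<n$ we have
\[
\beta(a_j)\,(\kappa+2n\eta)\leq j\xi+n\eta .
\]
\end{proposition}
\begin{proof}
Resultants are defined over $\mathbb Z$. Hence $\xi,\eta,\kappa$ are determined by the vanishing or non-vanishing of finitely many elements of a finitely generated ring over which the basis $(w_i)$ is defined. Specializing at a suitable closed point, we may assume that $\Bbbk=\overline{\mathbb F}_p$ with $p>h$.

Let $q$ be a large power of $p$, and set
\[
A=\Big\lfloor\frac{q(jh+n)-nh}{h+1}\Big\rfloor,\qquad A'=n(q-1)-A,
\]
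\[
\sigma=\{\alpha\in\{0,\dots,q-1\}^n:|\alpha|\leq A\},\qquad S=\#\sigma,\qquad \Pi=\sum_{\alpha\in\sigma}\alpha_1 .
\]
Then $\Pi/(qS)\to\beta(a_j)$ as $q\to\infty$, and
\begin{equation}\label{degrees}
hA+n(h-1)\leq qjh+A'.
\end{equation}
Let $\Theta$ be the set of $b\in\mathbb N^n$ which either lie in $\{0,\dots,q-1\}^n$ or satisfy $|b|\leq A'$. The $S$ vectors $(q-1,\dots,q-1)-\alpha$, with $\alpha\in\sigma$, have $|b|\geq A'$. All other elements of $\Theta$ have $|b|\leq A'$. Hence, for any $S$ distinct elements $b$ of $\Theta$,
\begin{equation}\label{top}
\sum_b|b|-\sum_{\alpha\in\sigma}|\alpha|\leq C:=n(q-1)S-2n\Pi .
\end{equation}

{\em Step 1: the determinant.} Let $s_1,\dots,s_n$ have indeterminate coefficients. Let $K$ be a field over which the points of $Z$ are rational, and write $K[x]=K[x_1,\dots,x_n]$. Consider
\[
Q=\bigoplus_{z\in Z}K[x]\big/\big(\fm_z^{[q]}+\fm_z^{A+1}\big),
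\]
where $\fm_z^{[q]}$ is generated by the $q$-th powers of the elements of the maximal ideal $\fm_z$. The Taylor coefficients of $(x-z)^\alpha$, for $z\in Z$ and $\alpha\in\sigma$, are coordinates on $Q$.

The $s_i$ are local parameters at each $z$. So the ideal $\fm_z^{[q]}+\fm_z^{A+1}$ is locally generated by the $s^\alpha$ with $\alpha\notin\sigma$; here we use the characteristic. Thus $Q$ has the basis $s^\alpha e_i$, where $\alpha\in\sigma$ and $(e_i)$ is any basis of $K[x]/(s)$. The leading forms of the $s_i$ are a regular sequence, so we can take $\deg e_i\leq n(h-1)$. By (\ref{degrees}), $Q$ is spanned by the monomials $x^c$ with $|c|\leq qjh+A'$.

Each such $c$ can be written as $b+qv$, with $b\in\Theta$, $v\in\mathbb N^n$ and $|v|\leq jh$. Indeed, start from the division of $c$ by $q$ with remainder. If the quotient $v$ has $|v|>jh$, decrease it until $|v|=jh$; then $|b|\leq A'$. The monomial $x^v$ is a product of $j$ elements of $W$.

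We can therefore choose $b_\nu\in\Theta$, for $1\leq\nu\leq h^nS$, so that the polynomials $x^{b_\nu}(u_{\nu1}\cdots u_{\nu j})^q$ are a basis of $Q$ for general $u_{\nu i}\in W$. Regard the coefficients of the $u_{\nu i}$ as new indeterminates. Since $u^q\equiv u(z)^q$ modulo $\fm_z^{[q]}$, this says that
\begin{equation}\label{det}
D=\det\left(\binom{b_\nu}{\alpha}z^{b_\nu-\alpha}\prod_{i=1}^ju_{\nu i}(z)^q\right)_{(z,\alpha),\,\nu}\neq0 .
\end{equation}
The points of $Z$ are separable over $\Bbbk(s)$ and $D^2$ is symmetric in them. So $D^2$ is a rational function of the coefficients of the $s_i$ and the $u_{\nu i}$.

{\em Step 2: divisibility.} We claim that
\[
\Psi=\big(D\,R_0^{\,qjhS+C}\,\Delta^{-\Pi}\big)^2
\]
is a polynomial. Fix a prime divisor of the space of coefficients. Let $\cV$ be a discrete valuation ring which dominates its local ring, in a finite extension over which $Z$ splits. We must show that $\Psi\in\cV$.

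Suppose that $R_0$ is a unit of $\cV$. Then $\cV[x]/(s)$ is free of rank $h^n$, and the points of $Z$ have coordinates in $\cV$. Let $(e_i)$ be a basis of this module. The image of $\cV[x]$ in $Q$ is spanned by the $s^\alpha e_i$ with $\alpha\in\sigma$, so $D$ is divisible by the determinant of their Taylor coefficients. This matrix is block triangular with respect to $|\alpha|$. A matrix $M\in GL_n$ acts on $K[x]/(\fm_0^{[q]}+\fm_0^{A+1})$ with determinant $(\det M)^\Pi$: the determinant is a character of $GL_n$, and can be computed on diagonal matrices. So the determinant in question is
\[
\pm\det\big(e_i(z)\big)^S\prod_{z\in Z}J(z)^\Pi ,
\]
which is divisible by $\Delta^\Pi$ because of (\ref{poisson}).

Suppose now that the divisor is $\{R_0=0\}$. By Remark \ref{infinity}, $\Delta$ is a unit and only one point $z$ has coordinates outside $\cV$. Expand $D$ along the $S$ rows belonging to $z$. In these rows, two columns with the same $b_\nu$ are proportional. So only minors with distinct $b_\nu$ contribute. By (\ref{top}), such a minor has degree at most $qjhS+C$ in the coordinates of $z$. Hence $DR_0^{qjhS+C}\in\cV$, and the claim follows.

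{\em Step 3: weights.} Choose a general basis of $V$ and general $s_i,u_{\nu i}\in W_\lambda$. By Lemma \ref{kempf}, $\log|\Psi|\geq0$. By Lemma \ref{points}, the entries in the row $(z,\alpha)$ of (\ref{det}) have absolute value at most $\exp(qj\varphi(z))$. So $\log|D|\leq qjSh^n(\xi-h\eta)$, and
\[
0\leq\frac{\log|\Psi|}{2h^n}\leq qjS(\xi-h\eta)+(qjhS+C)\eta-\Pi\kappa .
\]
This reads $\Pi(\kappa+2n\eta)\leq qjS\xi+n(q-1)S\eta$. Divide by $qS$ and let $q\to\infty$.
\end{proof}

\subsection{Barycentres of truncated cubes}

We shall combine two consecutive inequalities of Proposition \ref{frob}. This requires two elementary estimates on $\beta$. Put
\[
\rho(a)=a-(n+1)\beta(a),\qquad \gamma=\frac{2(n-1)}{3(n+5)} .
\]

\begin{lemma}\label{stein}
For every $a>0$ we have $\rho\geq0$ and $(1-2\beta)\rho\leq\gamma\beta^2$.
\end{lemma}
\begin{proof}
Let $\alpha$ be uniformly distributed on the truncated cube. Set
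\[
Y=a-|\alpha|,\qquad \ell=\min(Y+\alpha_1,1),\qquad \ell'=Y+\alpha_1-\ell\geq0 .
\]
Given $\alpha_2,\dots,\alpha_n$, the variable $\alpha_1$ is uniform on $[0,\ell]$. Hence $\E\ell=2\beta$, $\E\ell'=\rho$ and $\E Y=\beta+\rho$. In particular $\rho\geq0$. Since $\ell\ell'=\ell'$, the covariance of $\ell$ and $\ell'$ is $c=(1-2\beta)\rho\geq0$. Let $v$ and $v'$ be their variances. Then
\[
\Var Y=\frac{\E\ell^2}{12}+\Var\Big(\frac\ell2+\ell'\Big)=\frac{\beta^2+v}3+c+v' .
\]
The function $\alpha_1(1-\alpha_1)Y$ vanishes at $\alpha_1=0$ and at $\alpha_1=\ell$. Integrating its derivative gives $\E[(1-2\alpha_1)Y]=\E[\alpha_1(1-\alpha_1)]$. By symmetry we may replace $\alpha_1$ by $|\alpha|/n$ on the left, and we find
\[
(1-2\beta)(\beta+\rho)+\frac2n\Var Y=\beta-\frac{4\beta^2+v}3 .
\]
The two identities give
\[
(n+2)c+\frac{n+2}3\,v+2v'=\frac23(n-1)\beta^2 .
\]
Finally $\frac{n+2}3v+2v'\geq2\sqrt{8vv'/3}\geq3c$, by the Cauchy--Schwarz inequality.
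\end{proof}

\begin{lemma}\label{interp}
Put $\beta_*=n/(h+2n)$, and write $n\beta_*=j+\epsilon$ with $j\in\mathbb N$ and $0\leq\epsilon<1$. Then
\[
(1-\epsilon)\beta(a_j)+\epsilon\beta(a_{j+1})>\beta_* .
\]
\end{lemma}
\begin{proof}
A bar will denote the average of the values at $a_j$ and $a_{j+1}$, with weights $1-\epsilon$ and $\epsilon$. We have $\bar a=(n+1)\beta_*+\frac{n-1}{h+1}\beta_*$. Suppose that $\bar\beta\leq\beta_*$. Then
\begin{equation}\label{absurd}
\bar\rho\geq\frac{n-1}{h+1}\,\beta_*,\qquad 1-2\bar\beta\geq\frac hn\,\beta_* .
\end{equation}

Assume first that $j=0$. Then $h>n(n-2)$, so $a_0\leq1$, and $a_1=1+y$ with $y=\frac{n-1}{h+1}<1$. From $\rho=\E\ell'$ we get
\[
\rho(a_0)=0,\qquad \rho(a_1)=\frac{y^n}{(1+y)^n-ny^n}.
\]
As $(1+1/y)^{n-1}>2^{n-1}\geq n$, we have $\rho(a_1)<y/n$. Since $\epsilon=n\beta_*$, this contradicts (\ref{absurd}).

Now let $j\geq1$, so that $n\geq3$. From $8\epsilon(1-\epsilon)\leq(1+\epsilon)^2$ we obtain
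\begin{equation}\label{eps}
\epsilon(1-\epsilon)\leq\min\Big\{\frac14,\ \frac{n^2\beta_*^2}8\Big\}.
\end{equation}
Put $\tau=a_{j+1}-a_j=h/(h+1)$ and $\delta=\beta(a_{j+1})-\beta(a_j)$. Then $\rho(a_{j+1})-\rho(a_j)=\tau-(n+1)\delta$. Averaging Lemma \ref{stein} gives
\begin{equation}\label{average}
(1-2\bar\beta)\bar\rho\leq\gamma\beta_*^2+\epsilon(1-\epsilon)\,\phi(\delta),
\qquad \phi(\delta)=2\delta\big(\tau-(n+1)\delta\big)+\gamma\delta^2 .
\end{equation}
The function $\phi$ is concave, and its maximum $\tau^2/(2n+2-\gamma)$ is at most $\tau/(2n+1)$. Also $\gamma\leq\tau\frac{n-1}{n+5}$, because $\tau\geq2/3$. So (\ref{absurd}), (\ref{eps}) and (\ref{average}) imply
\[
\frac{5n(n-1)(2n+1)}{n+5}\leq\min\Big\{\frac{(h+2n)^2}4,\ \frac{n^4}8\Big\}.
\]
For $n=3,4,5,6$ the left side exceeds $n^4/8$. For $n\geq7$ it exceeds $(n+9)^2$, since $9n^3-28n^2-176n-405>0$. We are left with $n\geq7$ and $h\geq19$.

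In this case we bound $\phi$ by its tangent line at $\delta_0=\tau/(n+1)$:
\[
\phi(\delta)\leq\gamma\delta_0^2+2\delta_0\Big(1-\frac\gamma{n+1}\Big)\big(\rho(a_{j+1})-\rho(a_j)\big).
\]
We have $\epsilon(\rho(a_{j+1})-\rho(a_j))\leq\bar\rho$. So (\ref{eps}) and (\ref{average}) give
\[
\Big(1-2\bar\beta-\frac2{n+1}\Big)\bar\rho\leq\frac98\gamma\beta_*^2 .
\]
By (\ref{absurd}) the first factor is at least $\frac{(n-1)h-4n}{n(n+1)}\beta_*>0$, and we deduce
\[
\frac{(n-1)h-4n}{n(n+1)(h+1)}\leq\frac3{4(n+5)} .
\]
The left side increases with $h$, and for $h=19$ the inequality reduces to $41n\leq95$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Take $j$ and $\epsilon$ as in Lemma \ref{interp}. Since $j<n/2$, we have $j+1<n$. Averaging Proposition \ref{frob} for $j$ and $j+1$, we get
\[
\bar\beta\,(\kappa+2n\eta)\leq n\beta_*\xi+n\eta=\beta_*\big(n\xi+(h+2n)\eta\big).
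\]
The result follows, because $\bar\beta>\beta_*$ and $\xi,\eta\geq0$.
\end{proof}

\section{Stability results and applications to fibrations}

\subsection{A stability result for hypersurfaces}

\begin{proof}[Proof of Theorem \ref{hyp}]
By the criterion of Hacking and Lee recalled in the Introduction, we may assume that $h\geq2$. Put $c=\lct(\pr^n,F)$, and let $G$ be an equation of $F$. As $c\leq1$ we have $h<k$, so $H^0(F,\cO_F(h))=W$. The Chow form of $F$ with respect to $\cO_F(h)$ is the function $\Res(G,s_1,\dots,s_n)$ on $W^n$. By the Hilbert--Mumford criterion, we have to show that its weight is positive for all data $(w_i,\lambda_i)$ as in Assumption \ref{ass} with $\lambda\neq0$.

Let $\mathcal Y\to\pr^n\times\mathbb A^1_t$ resolve the base locus of the linear system $W_\lambda$. We take $\mathcal Y$ smooth, unchanged over $t\neq0$, and such that the fibre over $t=0$ has simple normal crossing support. For a component $E$ of this fibre, let $b(E)=\ord_Et$, and let $A(E)$ be its log discrepancy with respect to the pair $(\pr^n\times\mathbb A^1,\{t=0\})$. Then $A(E)\geq0$, with equality only for the strict transform of $\{t=0\}$. The pair remains log canonical if we add $c\,(F\times\mathbb A^1)$, as one sees on the product of a log resolution with $\mathbb A^1$. So
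\begin{equation}\label{lc}
c\,\ord_E(F\times\mathbb A^1)\leq A(E).
\end{equation}

Choose coordinates and $s_1,\dots,s_n\in W_\lambda$ general, as in Lemma \ref{points}. By Bertini's theorem, the moving parts of the $s_i$ cut out a curve which meets the components $E$ transversally, at general points. Each $z\in Z$ specializes to one of these points, lying on a component $E_z$.

Near this point write $s_i=\psi u_i$, where $\psi$ generates the fractional ideal $(t^{-\lambda_i}w_i)_i$. Thus $\log|\psi(z)|=\varphi(z)$. By transversality, $du_1\wedge\dots\wedge du_n\wedge dt/t$ generates $\omega_{\mathcal Y}(E_z)$. Along the curve $u_1=\dots=u_n=0$ we have
\[
J\,dx_1\wedge\dots\wedge dx_n\wedge\frac{dt}t=\psi^n\,du_1\wedge\dots\wedge du_n\wedge\frac{dt}t .
\]
The form $dx_1\wedge\dots\wedge dx_n\wedge dt/t$, as a section of $\omega_{\mathcal Y}(E_z)$, vanishes to order $A(E_z)$ along $E_z$. Therefore
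\[
\frac{A(E_z)}{b(E_z)}=\log|J(z)|-n\varphi(z).
\]
Let $\bar A$ be the average of these numbers over $Z$. By Lemma \ref{points} and Theorem \ref{key},
\begin{equation}\label{entropy}
\bar A=\kappa-n\xi+(n+1)\eta\leq(h+n+1)\eta .
\end{equation}

This inequality is strict. Otherwise $\xi=\eta=0$ and $\bar A=0$, so every $E_z$ is the strict transform of $\{t=0\}$. Then $\varphi(z)=\max\lambda_i>0$ for every $z$, whereas the average of $\varphi$ is $\xi-h\eta=0$.

By (\ref{lc}) we have $-c\log|G(z)|\leq A(E_z)/b(E_z)$. So (\ref{poisson}) and the strict form of (\ref{entropy}) give
\[
\frac{\wt\Res(G,s)}{h^n}=k\eta+\frac1{h^n}\sum_{z\in Z}\log|G(z)|\geq k\eta-\frac{\bar A}c>\Big(k-\frac{h+n+1}c\Big)\eta\geq0 .
\]

For the last assertion take $h=k-n-1$. If $F$ is log canonical, then $c=1$ by inversion of adjunction \cite{Kaw}.
\end{proof}

\begin{remark}
The threshold $(h+n+1)/k$ cannot be lowered to $h/k$. Let $F=lF'$, with $F'$ smooth of degree $h$ and $l\geq2$. Then $\lct(\pr^n,F)=h/k$. The cycle $F$ is supported in a hyperplane of the $h$-th Veronese embedding, so it is Chow unstable.
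\end{remark}

\subsection{Slope inequality and $f$-positivity}

We use the following result \cite{CH,Bost}, in the form given in \cite[Theorem 3.1]{BS2}.

\begin{theorem}[Cornalba--Harris, Bost]\label{CHB}
Let $f'\colon X'\to B$ be a surjective morphism from a projective variety to a smooth curve, and let $M$ be a relatively ample Cartier divisor. If the restriction of $M$ embeds the general fibre as a Chow semistable variety, then $M$ is $f'$-positive.
\end{theorem}

It extends to relatively nef divisors by a standard argument, which we include.

\begin{lemma}\label{nef}
Let $L$ be a relatively nef $\Q$-Cartier Weil divisor on $X$. If $L_{|F}$ is very ample and embeds $F$ as a Chow semistable variety, then $L$ is $f$-positive.
\end{lemma}
\begin{proof}
Put $\cE=f_*\cO_X(L)$. Let $f'\colon X'\to B$ be the closure of the image of $X$ in $\pr_B(\cE)$, and let $M$ be the tautological divisor on $X'$. The map $X\dashrightarrow X'$ is an isomorphism over a dense open subset of $B$. So is the map $\cE\to f'_*\cO_{X'}(M)$, whence $\deg\cE\leq\deg f'_*\cO_{X'}(M)$. On a common resolution of $X$ and $X'$ we have $L\sim_\Q M+\Gamma$, with $\Gamma$ effective and vertical. Since $L$ and $M$ are relatively nef,
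\[
L^n-M^n=\sum_{i=0}^{n-1}\Gamma\, L^iM^{n-1-i}\geq0 .
\]
Now apply Theorem \ref{CHB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{allh}]
For Theorem \ref{main} apply Lemma \ref{nef} to $K_f$. The canonical embedding of $F$ is stable, by Theorem \ref{hyp} in the first case and by Theorem \ref{ci} (proved below) in the second. For Corollary \ref{allh}, use Theorem \ref{hyp} if $h\leq k-n-1$ and Theorem \ref{ci} otherwise, and then Lemma \ref{nef}.
\end{proof}

\section{Stability of complete intersections}

This section contains the proof of Theorem \ref{ci}. It is independent of Section \ref{weights}.

\begin{assumption}
Let $F\subset\pr^N$ be a smooth complete intersection of dimension $d\geq1$ and degree $\delta$, with equations $G_1,\dots,G_c$ of degrees $k_i\geq2$. Let $R$ be its homogeneous coordinate ring, and let $\omega_F=\cO_F(m)$. Put
\[
\mu=\sum(k_i-1)=m+d+1 .
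\]
Then $c\leq\mu$, so $N\leq m+2d+1$. We fix $h\geq m$, a basis $(w_i)$ of $R_h$, and integers $\lambda_i$ with $\min\lambda_i=0$ and $\Lambda=\sum\lambda_i>0$.
\end{assumption}

Let $\cI$ be the ideal sheaf on $F\times\pr^1$ which is cosupported in $\{t=0\}$ and generated there by the $t^{\lambda_i}w_i$. Let $Y$ be its normalized blow-up, with $\cI\cO_Y=\cO_Y(-E)$. Denote by $H$ the pullback of the hyperplane class of $F$, and by $\Sigma$ the class of a fibre over $\pr^1$. Put $L=hH-E$ and $e=-L^{d+1}$. By Mumford's criterion \cite[Theorem 2.9]{Mum}, $F$ is Chow stable with respect to $\cO_F(h)$ if and only if, for all such data,
\begin{equation}\label{mumford}
\frac{e}{(d+1)\delta h^d}<\frac{\Lambda}{\dim R_h}.
\end{equation}
We may assume that $e>0$. These numbers, and the smoothness of $F$, are preserved by a general reduction modulo $p$. So we work over an uncountable algebraically closed field $\Bbbk$ of characteristic $p>0$.

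\subsection{A convex function}

Fix an integer $T>\max\lambda_i$, and define $g(u)$ for $u>0$ by
\[
\vol(uH-E+T\Sigma)=(d+1)\,\delta u^d\,\big(T-g(u)\big).
\]
For $u\geq h$ this class is nef, so
\begin{equation}\label{gnef}
g(u)=-\frac{(uH-E)^{d+1}}{(d+1)\delta u^d}.
\end{equation}
In particular $g(h)$ is the left side of (\ref{mumford}).

\begin{lemma}\label{convex}
There is $\theta\in[1/d,d]$ such that $g(u)\geq g(h)\big(1+\theta(1-u/h)\big)$ for all $u>0$.
\end{lemma}
\begin{proof}
Choose an admissible flag on $F$, and let $P$ be the Okounkov body of $\cO_F(1)$. Identifying $F$ with the fibre over $\infty$ gives a flag on $Y$. By \cite[Theorems A and B]{LM}, the Okounkov bodies of the big classes on $Y$ are the slices of a single convex cone, and their Euclidean volumes are the volumes of the classes divided by $(d+1)!$.

The body of $uH-E+T\Sigma$ contains $\{0\}\times uP$ and lies in $\mathbb R_{\geq0}\times uP$. So it is the region under the graph of a function $\chi(\cdot,u)$ on $uP$, and $\chi$ is jointly concave. Hence $T-g(u)$ is the mean of $\chi(ux,u)$ over $x\in P$. This shows that $g$ is convex.

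It remains to estimate its right derivative at $h$. Put $c_i=(hH)^iL^{d+1-i}$. Then $c_0=-e$. Also $c_d=0$, because $\min\lambda_i=0$ forces the image of $E$ in $F$ to have dimension less than $d$. The sequence $(c_i)$ is non-decreasing, as $E$ is effective and vertical while $H$ and $L$ are relatively nef. It is concave, as $E^2H^{i-1}L^{d-i}\leq0$ by the Hodge index theorem. So $-\frac{d-1}de\leq c_1\leq0$. By (\ref{gnef}),
\[
\theta:=-\frac{h\,g'_+(h)}{g(h)}=d+(d+1)\frac{c_1}e\in\Big[\frac1d,\,d\Big].
\]
A convex function lies above its tangent lines, and the lemma follows.
\end{proof}

\subsection{The colength of a Frobenius power}

Choose coordinates so that $x_0$ does not vanish identically on any component of $E$, and set $x_0=1$. Let $S=\Bbbk[t,x_1,\dots,x_N]$. For real $l$, let $S_{\leq l}$ be the space of polynomials of degree at most $l$ in $x$. Let $I\subset S$ be generated by the $G_i$ and by liftings of the $t^{\lambda_i}w_i$. Denote by $\omega(l)$ the dimension of the image of $S_{\leq l}$ in $S/I$.

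Let $\alpha\in[0,1]^c$ and $b\in[0,1]^N$ be uniformly distributed, and write $k\cdot\alpha=\sum k_i\alpha_i$. With $u_+=\max(u,0)$, put
\[
\Phi(u)=u_+^d\big(1+\theta(1-u/h)\big).
\]

\begin{proposition}\label{count}
For every real $D$ we have
\[
\E\,\omega(D-|b|)\geq\frac\delta{d!}\,g(h)\;\E\,\Phi(D-k\cdot\alpha).
\]
\end{proposition}
\begin{proof}
Let $q$ be a power of $p$, and let $M_q$ be the image of $S_{\leq qD}$ in $S/I^{[q]}$. The space $S_{\leq qD}$ is spanned by the elements $t^ix^v\phi^q$, where $0\leq i<q$, $v\in\{0,\dots,q-1\}^N$ and $\phi\in S_{\leq D-|v|/q}$. Hence $\dim M_q\leq q\sum_v\omega(D-|v|/q)$, and
\[
\limsup_{q\to\infty}\frac{\dim M_q}{q^{N+1}}\leq\E\,\omega(D-|b|).
\]

For the lower bound, let $a\in\{0,\dots,q-1\}^c$ and $l_a=\lfloor qD-k\cdot a\rfloor$. Choose a subspace $U_a\subset S_{\leq l_a}$ of maximal dimension which injects into $S/(I^q+(G_1,\dots,G_c))$. We claim that the map $\bigoplus_aU_a\to M_q$, $(\phi_a)\mapsto\sum G^a\phi_a$, is injective.

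Suppose that $\sum G^a\phi_a\in I^{[q]}$, and take $a$ with $\phi_a\neq0$ and $|a|$ minimal. Since $F$ is smooth, the completion of $S$ at any point of $F\times\mathbb A^1$ has the form $\Bbbk[[t,y_1,\dots,y_d,G_1,\dots,G_c]]$. There $I$ is generated by the $G_i$ and by an ideal $I_0\subset\Bbbk[[t,y]]$. So $I^{[q]}$ is generated by the $G_i^q$ and $I_0^{[q]}$. The coefficient of $G^a$ in the expansion of our sum is the restriction of $\phi_a$ to $F\times\mathbb A^1$, and it must lie in $I_0^{[q]}\subset I_0^q$. This holds at every point, contrary to the choice of $U_a$. The claim is proved.

By the choice of $x_0$ and the normality of $Y$, a section of $\cO_F(l_a)\boxtimes\cO_{\pr^1}(qT)$ which lies in $\cI^q$ over $\{x_0\neq0\}$ vanishes along $qE$. So for $l_a\geq0$
\[
\dim U_a\geq(qT+1)\dim R_{l_a}-h^0(Y,\,l_aH-qE+qT\Sigma).
\]
If $l_a/q\to u>0$, the right side divided by $q^{d+1}$ tends to $\delta u^dg(u)/d!$. By Lemma \ref{convex} this is at least $\delta g(h)\Phi(u)/d!$. Now sum over $a$, use $c+d=N$, and apply Fatou's lemma.
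\end{proof}

From now on, the symbols $O$ and $o$ refer to $m\to\infty$ with $d$ fixed. They are uniform in $F$, in $p$, in $h\geq m$ and in $(w_i,\lambda_i)$.

\begin{lemma}\label{growth}
We have $\omega(h)\leq\Lambda$ and $\omega(h+N)\leq\Lambda\big(1+O(m^{2d+3}/h)\big)$.
\end{lemma}
\begin{proof}
For $\nu\in\mathbb N$ let $J_\nu\subset R$ be generated by the $w_i$ with $\lambda_i\leq\nu$. For integers $l\geq h$ put $\Omega(l)=\sum_\nu\dim(R/J_\nu)_l$. Then $\omega(l)\leq\Omega(l)$ and $\Omega(h)=\Lambda$. Clearly $\Omega(l+1)\leq(N+1)\Omega(l)$.

For $l\geq\mu$ there is a better bound. The Hilbert function $\mathcal H$ of a graded quotient of $\Bbbk[y_0,\dots,y_d]$ satisfies
\[
(i+1)\mathcal H(i+1)\leq(i+1+d)\mathcal H(i).
\]
To see this, pass to a monomial ideal, and count the pairs $(y^v,y_r)$ with $y^v$ a standard monomial of degree $i+1$, each with multiplicity $v_r$. Now $R/J_\nu$ is generated in degrees at most $\mu$ over a linear Noether normalization $\Bbbk[y_0,\dots,y_d]$ of $R$. Filtering it by cyclic modules, we get
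\[
\Omega(l+1)\leq\Big(1+\frac d{l+1-\mu}\Big)\Omega(l)\qquad\text{for }l\geq\max(h,\mu).
\]
Since $h\geq\mu-d-1$, the two bounds give $\Omega(h+N)\leq(N+1)^{2d+1}\Lambda$, which is enough if $h\leq m^2$. If $h>m^2$, the second bound gives $\Omega(h+N)\leq\Lambda(1+O(m/h))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ci}]
Apply Proposition \ref{count} with $D=h+N/2-m^{2/3}$. For large $m$ we have $N\leq2m$. By Hoeffding's inequality, the probability that $D-|b|>h$ is then at most $\exp(-2m^{4/3}/N)\leq\exp(-m^{1/3})$. Moreover $D-|b|\leq h+N$ always, and $\omega$ is non-decreasing. So Lemma \ref{growth} gives
\begin{equation}\label{upper}
\E\,\omega(D-|b|)\leq\Lambda\big(1+o(m/h)\big).
\end{equation}

Consider the random integer $\zeta=\sum\lfloor k_i\alpha_i\rfloor$. The difference $k\cdot\alpha-\zeta$ has mean $c/2$ and variance $c/12$. Hence $\E|D-k\cdot\alpha-(h-\zeta)|=O(m^{2/3})$. On $(-\infty,2h]$ the function $\Phi$ has Lipschitz constant $O(h^{d-1})$. Therefore
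\begin{equation}\label{lower}
\E\,\Phi(D-k\cdot\alpha)=\E(h-\zeta)_+^d+\frac\theta h\,\E\big[\zeta\,(h-\zeta)_+^d\big]+o(mh^{d-1}).
\end{equation}

We estimate the two terms. The Hilbert series of $R$ is $\delta\,\E[z^\zeta]/(1-z)^{d+1}$. So
\begin{equation}\label{hilb}
\frac{d!}\delta\dim R_h\leq\E(h-\zeta+d)_+^d=\E(h-\zeta)_+^d+O(h^{d-1}).
\end{equation}
In particular $\dim R_h=O(\delta h^d)$. The variable $\zeta$ has mean $\mu/2$ and variance $\sum(k_i^2-1)/12\leq\mu(\mu+2)/12$. By Chebyshev's inequality, for large $m$ it lies in $[\mu/6,5\mu/6]$ with probability at least $1/5$. On this event $\zeta\geq m/6$ and $h-\zeta\geq h/7$. As $\theta\geq1/d$, the second term in (\ref{lower}) is at least $mh^{d-1}/(30\,d\,7^d)$.

Combining Proposition \ref{count} with (\ref{upper}), (\ref{lower}) and (\ref{hilb}), we find a constant $\varepsilon_d>0$ such that, for large $m$,
\[
\Lambda\big(1+o(m/h)\big)\geq g(h)\,\dim R_h\,\Big(1+\varepsilon_d\frac mh\Big).
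\]
Hence $\Lambda>g(h)\dim R_h$ as soon as $m$ exceeds a bound depending only on $d$. This is (\ref{mumford}).
\end{proof}

\end{document}
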